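\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rF}{\mathsf{F}}
\newcommand{\Hy}{\mathsf{H}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
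\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\arccosh}{arccosh}

\title{\textsc{Optimal Brownian approximation for FK-decorated random planar maps with $q=4$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Da Silva, Hu, Powell and Wong proved that the discrepancy $\cD$ of the hamburger-cheeseburger walk, which encodes the infinite FK$(4)$ planar map, converges to Brownian motion at scale $\sqrt n/\log n$. We find the optimal rate in their theorem. We construct a Brownian motion $B$, independent of the whole burger count, such that
\[
\max_{|j|\le n}\Big|\cD_j-\frac{2\pi B_j}{\log n+2\log\log n}\Big|=O\Big(\frac{\sqrt n}{\log^2 n}\Big)
\]
with exponential tails. No coupling and no normalisation gives a mean error of smaller order. We deduce the variance asymptotics conjectured by these authors, with a second-order term, as well as a quenched invariance principle and a law of the iterated logarithm. The method also gives the critical scaling limit, again at the optimal rate, of the inventory model with any number $k\ge2$ of products. The limiting constant involves the expected maximum of $k$ Gaussian variables.
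\end{abstract}

\tableofcontents

\section{Introduction}

Planar maps weighted by the self-dual Fortuin--Kasteleyn (FK) model are discrete counterparts of Liouville quantum gravity (LQG) surfaces. A bijection of Sheffield \cite{She} encodes the infinite FK$(q)$ map by an i.i.d.\ word, read as the record of a restaurant which produces and sells hamburgers and cheeseburgers. A proportion $p=\sqrt q/(2+\sqrt q)$ of the customers ask for the freshest burger, whatever its type. Let $\cS_n$ and $\cD_n$ be the sum and the difference of the two net burger counts at time $n$; see Section~\ref{sec:model}. The \emph{burger count} $\cS$ is a simple random walk, whereas the \emph{discrepancy} $\cD$ has long memory. For $q<4$, Sheffield proved that the pair is diffusive and converges to the Brownian motion which encodes subcritical LQG in the mating of trees \cite{DMS}.

At $q=4$ the discrepancy is subdiffusive. Its scale was found by Da Silva, Hu, Powell and Wong \cite[Theorem~1.1]{DHPW}, who used an exact solution of the fully packed loop-$O(2)$ model to prove that
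\begin{equation}\label{eq:DHPW}
\Big(\frac{\cS_{\lfloor nt\rfloor}}{\sqrt n},\ \frac{\log n}{2\pi\sqrt n}\,\cD_{\lfloor nt\rfloor}\Big)_{t\in\R}\overset{\mathrm d}{\longrightarrow}(B^1_t,B^2_t)_{t\in\R},
\end{equation}
with $B^1,B^2$ independent standard Brownian motions. This limit matches the critical mating of trees of \cite{AHPS}. The proof goes through tightness and identification of subsequential limits, and gives no rate.

Our main result is a strong approximation theorem which implies \eqref{eq:DHPW} and has an error of the best possible order. Set
\[
L_n=\log n+2\log\log n,\qquad n\ge3.
\]

\begin{Thm}[Main result: optimal Brownian approximation]\label{thm:main}
Let $q=4$. There is a constant $c>0$ for which the following hold.
\begin{itemize}
\item[(i)] The walk $(\cS,\cD)$ can be coupled with a standard two-sided Brownian motion $B$, independent of $\cS$, so that for all $n\ge3$ and $x\ge0$,
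\[
\Pb\Big(\max_{|j|\le n}\Big|\cD_j-\frac{2\pi}{L_n}B_j\Big|>x\,\frac{\sqrt n}{\log^2n}\Big)\le2\e^{-cx}.
\]
\item[(ii)] For all large $n$, every $v\in\R$ and every coupling of $\cD$ with a standard Brownian motion $B$,
\[
\Eb\Big[\max_{0\le j\le n}|\cD_j-vB_j|\Big]\ge c\,\frac{\sqrt n}{\log^2n}.
\]
\end{itemize}
\end{Thm}

In particular all moments converge in \eqref{eq:DHPW}. It is shown in \cite[Theorem~1.2]{DHPW} that the limit points of $n^{-1}\log^2(n)\Var(\cD_n)$ lie in $[4\pi^2,8\pi^2]$, and the limit is conjectured there to be $4\pi^2$. We confirm this and obtain the next term.

\begin{Thm}[Sharp variance]\label{thm:var}
As $n\to\infty$,
\[
\Var(\cD_n)=\frac{4\pi^2n}{(\log n+2\log\log n+O(1))^2}.
\]
\end{Thm}

The term $2\log\log n$ governs the speed of convergence in \eqref{eq:DHPW} as it stands. For two processes on $[0,1]$, let $\mathsf W(Y,Y')$ be the infimum of $\Eb\sup_{t\le1}|Y_t-Y'_t|$ over all couplings.

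\begin{Cor}[Exact rate of convergence]\label{cor:rate}
Let $Y^n$ be the left-hand side of \eqref{eq:DHPW}, restricted to $[0,1]$. Then
\[
\mathsf W\big(Y^n,(B^1,B^2)\big)=\frac{\sqrt{2\pi}\,\log\log n+O(1)}{\log n}.
\]
If $\log n$ is replaced by $L_n$ in the definition of $Y^n$, this distance is of exact order $1/\log n$.
\end{Cor}

Since one coupling serves for all $n$, and since $B$ is independent of $\cS$ before any limit is taken, we also get almost sure statements.

\begin{Cor}[Almost sure and quenched limits]\label{cor:as}
In the coupling of Theorem~\ref{thm:main}, almost surely,
\[
\max_{|j|\le n}\Big|\cD_j-\frac{2\pi}{L_n}B_j\Big|=O\Big(\frac{\sqrt n\,\log\log n}{\log^2n}\Big)
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\cD_n\log n}{\sqrt{2n\log\log n}}=2\pi.
\]
For almost every realisation of $\cS$, the conditional law given $\cS$ of the second coordinate in \eqref{eq:DHPW} converges to that of Brownian motion.
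\end{Cor}

Exact solvability enters our proof only to compute the term $2\log\log n$. Everything else applies to the model with $k$ types of burgers studied by Mao and Zhou \cite{MZ}. They showed that its phase transition occurs at $p=1-1/k$, where the discrepancies vanish at scale $\sqrt n$. As far as we know, the critical scale had not been determined for any $k\ge3$. Let $Z_n\in\Z^k$ be the vector of net burger counts and $S_n$ the sum of its coordinates. The discrepancy is now the vector $D_n=kZ_n-S_n\one$, which lies in the hyperplane $\Hy$ orthogonal to $\one=(1,\dots,1)$.

\begin{Thm}[Any number of products]\label{thm:k}
Let $k\ge2$ and $p=1-1/k$, and let $\mu_k$ be the expected maximum of $k$ independent standard Gaussian variables. There is a deterministic sequence $(a_n)$ with
\begin{equation}\label{eq:an}
a_n\sim\frac{8\pi}{\mu_k^2\log^2n},\qquad \Eb|D_n|^2=(k-1)\,na_n\Big(1+O\Big(\frac1{\log n}\Big)\Big),
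\end{equation}
such that both parts of Theorem~\ref{thm:main} hold with $D$ in place of $\cD$, with $\sqrt{a_n}$ in place of $2\pi/L_n$, and with $B$ a standard Brownian motion in $\Hy$. In particular,
\[
\Big(\frac{S_{\lfloor nt\rfloor}}{\sqrt n},\ \frac{\mu_k\log n}{\sqrt{8\pi n}}\,D_{\lfloor nt\rfloor}\Big)_{t\in\R}
\]
converges in distribution to a standard Brownian motion in $\R\times\Hy$.
\end{Thm}

For $k=2$ we have $D=(\cD,-\cD)$ and $\mu_2=1/\sqrt\pi$, which recovers the constant $2\pi$ in \eqref{eq:DHPW}. For $k\ge3$ we compute $a_n$ to leading order only. We also do not claim that the almost sure error in Corollary~\ref{cor:as} is optimal.

These results concern the encoding walk of the infinite map. In a different direction, the recent preprint \cite{OAI} establishes the convergence of finite FK$(4)$ maps to the critical LQG sphere, without a rate. For $q<4$, refinements of Sheffield's theorem and exact exponents can be found in \cite{GMS,BLR,BD}.

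Our proofs rely on none of these results, but they borrow several ideas. The variance recursion through the freshest burger, and the decoupling of time intervals up to unmatched orders, come from \cite{She}; see also \cite{MZ} and \cite[Sections~6.3 and~7.3]{DHPW}. Renewal theory and regular variation were applied to the model with $q<4$ in \cite{GMS}. The exponential martingale of Section~\ref{sec:past} has a counterpart in \cite[Section~5.3]{DHPW}. Donsker's theorem was proved by a contraction argument, in Zolotarev metrics, by Neininger and Sulzbach \cite{NS}, and strong approximation for smooth, nearly Gaussian summands was studied by G\"otze and Zaitsev \cite{GZ}. The two main new ingredients are a contraction principle for couplings of paths which requires no smoothness (Theorem~\ref{thm:contr}), and an equation for the change of the diffusivity from one scale to the next (Proposition~\ref{prop:flow}).

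Section~\ref{sec:prelim} defines the model, records some identities and outlines the proof. Section~\ref{sec:past} shows that the diffusivity is slowly varying. Section~\ref{sec:contr} proves the contraction principle, and Section~\ref{sec:strong} proves Theorem~\ref{thm:k}. Section~\ref{sec:two} returns to two products and completes the proofs of the other results.

\paragraph{Notation.}
We write $|\cdot|$ for Euclidean norms, $\|\cdot\|_r$ for $L^r$ norms, and
$\|U\|_\psi=\inf\{u>0:\Eb\,\e^{|U|/u}\le2\}$.
Recall that $\|U\|_r\le Cr\|U\|_\psi$, that $\Pb(|U|>x\|U\|_\psi)\le2\e^{-x}$, and that $\|\max_{i\le L}|U_i|\|_\psi\le C\log(2L)\max_i\|U_i\|_\psi$. For a finite path $Y$ we set $Y^*=\max_j|Y_j|$. The \emph{concatenation} of paths started at $0$ is the path whose increments are theirs, taken in order. Constants $c,C>0$ may change from line to line and may depend on $k$.

\section{Background and first identities}\label{sec:prelim}

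\subsection{The inventory model}\label{sec:model}

Fix $k\ge2$ and $p=1-1/k$. Let $(X(j))_{j\in\Z}$ be i.i.d.\ letters. For each $i\in\{1,\dots,k\}$, a letter is a \textbf{burger} of type $i$ with probability $1/(2k)$ and an \textbf{order} of type $i$ with probability $(1-p)/(2k)$. With the remaining probability $p/2$ it is a \textbf{flexible order} $\rF$. In a finite word, read from left to right, each order consumes the most recent suitable burger still available, if there is one. An order of type $i$ accepts only burgers of type $i$, and $\rF$ accepts any burger. The fate of a burger depends only on the letters to its right, so these matches are consistently defined in the bi-infinite word.

Let $S_0=0$, and let $S_j-S_{j-1}$ be $1$ if $X(j)$ is a burger and $-1$ otherwise. This is a simple random walk. Almost surely, for every $j$, some interval ending at $j-1$ contains more burgers than orders. Hence every $\rF$ has a match, and we give it the type of its match. Let $Z_0=0$, and let $Z_j-Z_{j-1}$ be the basis vector $e_i$ if $X(j)$ is a burger of type $i$, and $-e_i$ if it is an order (flexible or not) of type $i$. Put
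\[
D_j=kZ_j-S_j\one,\qquad V_n=\Eb|D_n|^2.
\]
The increments of $D$ are stationary and of the form $\pm u_i$, where $u_i=ke_i-\one$ and $|u_i|^2=k(k-1)$. The law of the word is invariant under permutations of the types. Therefore
\begin{equation}\label{eq:sym}
\Eb[D_n\mid S]=0,\qquad \Cov(D_n)=\frac{V_n}{k-1}\,\mathrm{Id}_\Hy .
\end{equation}
The case $k=2$ is the encoding of the FK$(4)$ map, with $S=\cS$ and $D=(\cD,-\cD)$.\footnote{At negative times the walk of \cite{DHPW} skips the letter $X(0)$. This changes $\cS$ and $\cD$ by at most $2$.}

\subsection{The freshest burger}

Let $J\ge1$ be the smallest integer such that $X(1-J)$ is a burger not consumed by time $0$, and let $\sigma$ be its type. Then $J$ is a stopping time for the filtration $\cF_n$ generated by $X(0),\dots,X(1-n)$.

If $n<J$, every burger among $X(1-n),\dots,X(0)$ is consumed within this word, so all coordinates of $Z_{-n}$ are non-negative. Every $\rF$ and every order of type $\sigma$ among $X(2-J),\dots,X(0)$ is matched within this word, since otherwise $X(1-J)$ would be consumed. Thus $Z_{-J}$ is $\cF_J$-measurable, its coordinate $Z^\sigma_{-J}$ equals $-1$, and its other coordinates are non-negative. Writing $R$ for the sum of these other coordinates, we get
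\begin{equation}\label{eq:R}
S_{-J}=R-1,\qquad \max_i(-D^i_{-J})=-D^\sigma_{-J}=R+k-1,\qquad R+1\le|D_{-J}|.
\end{equation}

Now repeat the construction from time $-J$, and so on. This gives times $0=\rho_0<\rho_1<\cdots$ such that $(\rho_i,Z_{-\rho_i})$ is a random walk with step $(J,Z_{-J})$. We call the intervals $[\rho_i,\rho_{i+1}]$ \textbf{cycles}. Let $\tau_\ell=\min\{n\ge0:S_{-n}=-\ell\}$. Since $S_{-n}\ge S_{-\rho_i}$ for $\rho_i\le n<\rho_{i+1}$,
\begin{equation}\label{eq:nested}
\{\tau_\ell:\ell\ge0\}\subset\{\rho_i:i\ge0\}.
\end{equation}

The following three sequences will be used throughout:
\[
t_n=\Pb(J>n),\qquad \nu_n=\sum_{j=0}^{n-1}t_j=\Eb[J\wedge n],\qquad a_n=\Eb[1+S_{-n};\,J>n].
\]
The last one is the sequence of Theorem~\ref{thm:k}. It is positive, and optional stopping at $n\wedge J$ gives
\begin{equation}\label{eq:aR}
a_n=1-\Eb[R;\,J\le n].
\end{equation}
Hence $a_n$ decreases to $a_\infty=1-\Eb R\ge0$.

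\begin{lemma}[Variance recursion]\label{lem:rec}
For $n\ge0$,
\begin{equation}\label{eq:rec}
V_{n+1}-V_n=(k-1)\big(a_n+(k-1)t_n+\Eb[D^\sigma_{-n};\,J>n]\big).
\end{equation}
Moreover $0\le V_{n+1}-V_n\le k(k-1)a_n$.
\end{lemma}

\begin{proof}
Given $(X(j))_{j\le0}$, the mean of $D_1$ is $-\frac p2u_\sigma$. Also $\langle x,u_i\rangle=kx^i$ for $x\in\Hy$, and $pk=k-1$. Expanding $V_{n+1}=\Eb|D_1-D_{-n}|^2$ therefore gives
\[
V_{n+1}-V_n=(k-1)\,\Eb[k+D^\sigma_{-n}].
\]
On $\{J\le n\}$, the increment $D_{-n}-D_{-J}$ is determined by $J$ and the letters $(X(j))_{j\le-J}$, so it is centred given $\cF_J$. By \eqref{eq:R} and optional stopping,
\[
\Eb[k+D^\sigma_{-n};\,J\le n]=\Eb[-S_{-J};\,J\le n]=\Eb[S_{-n};\,J>n].
\]
Thus $V_{n+1}-V_n=(k-1)\Eb[k+S_{-n}+D^\sigma_{-n};\,J>n]$, which is \eqref{eq:rec}. The bounds follow because $S_{-n}+D^\sigma_{-n}=kZ^\sigma_{-n}$ lies in $[0,kS_{-n}]$ on $\{J>n\}$.
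\end{proof}

\subsection{Decoupling and concatenation}

\begin{lemma}[Decoupling]\label{lem:dec}
Consider a family of disjoint finite intervals $I=(l,l+m]$ of $\Z$. On an enlarged probability space there are independent pairs $(S^I,D^I)$, each distributed as $(S_j,D_j)_{0\le j\le m}$, such that $S^I_j=S_{l+j}-S_l$ and
\[
\Big\|\max_{0\le j\le m}|D_{l+j}-D_l-D^I_j|\Big\|_\psi\le C\nu_m\le C\sqrt m .
\]
\end{lemma}

\begin{proof}
For each $I$, keep the letters in $I$, replace those to its left by a fresh independent sequence, and let $(S^I,D^I)$ be the resulting walk on $I$. The maximum in the statement is at most $2kN$, where $N$ counts the $\rF$ symbols in $I$ with no match in $I$.

Take $l=0$. If $j_1<\dots<j_r$ are positions of such symbols and $j_0=0$, then for each $i$ all burgers strictly between $j_{i-1}$ and $j_i$ are consumed before time $j_i$. These $r$ events are independent, with probabilities $t_{j_i-j_{i-1}-1}$. Hence $\Eb\binom Nr\le\nu_m^r$, and $\Eb[(1+1/(2\nu_m))^N]\le2$. As $\nu_m\ge1$, this gives $\|N\|_\psi\le4\nu_m$. Finally $J\le\tau_1$, so $\nu_m\le C\sqrt m$.
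\end{proof}

\begin{lemma}[Concatenation]\label{lem:concat}
Let $\widehat Y$ be the concatenation of $L$ independent copies of a path $(Y_j)_{0\le j\le m}$ in $\R^d$ with $Y_0=0$ and $\Eb Y_m=0$. For a universal constant $C_0$,
\[
\|\widehat Y^*\|_\psi\le C_0\big(\sqrt L\,\|Y_m\|_2+\log(2L)\,\|Y^*\|_\psi\big).
\]
\end{lemma}

\begin{proof}
Talagrand's inequality \cite[Theorem~6.21]{LT} states that, for independent centred variables $U_i$ in a Banach space,
\[
\Big\|\sum_iU_i\Big\|_\psi\le C\Big(\Big\|\sum_iU_i\Big\|_1+\big\|\max_i\|U_i\|\big\|_\psi\Big)
\]
with $C$ universal. Apply it to $U_i=(Y^i_m1_{l\ge i})_{l\le L}$, with the maximum norm, and bound the first term by Doob's inequality. This controls $\widehat Y$ at the multiples of $m$. The remaining times add at most $\max_i(Y^i)^*$.
\end{proof}

\subsection{Proof outline}

We first show that $a_n$ is slowly varying, that $V_n\sim(k-1)na_n$, and that $\nu_n$ is of order $a_n\sqrt n$. So at scale $n$ the discrepancy has size $\sqrt{na_n}$, and it differs from a concatenation of independent pieces by a relative error $\sqrt{a_n}$.

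This error recurs at every scale, and adding up the errors would lose an unbounded factor. We prove instead that concatenating a fixed number of independent copies of a path halves its coupling distance to Brownian motion. The errors then form a geometric series, and the total relative error is $O(\sqrt{a_n})$.

Next we feed this approximation back into \eqref{eq:aR}. Over a long cycle the increment of $D$ is nearly Gaussian, and by \eqref{eq:R} the variable $R$ is essentially the largest coordinate of $-D_{-J}$. It follows that $a_n-a_{2n}$ is asymptotic to an explicit multiple of $\mu_ka_n^{3/2}$. This gives the logarithm and the constant in \eqref{eq:an}. It also gives the lower bound on the rate, since no single diffusivity fits two scales.

\section{Exploration into the past and slow variation}\label{sec:past}

Set $\Delta_n=\|\max_{0\le j\le n}|D_{-j}|\|_2$. This sequence is non-decreasing and subadditive.

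\subsection{The discrepancy is subdiffusive}

The first lemma is essentially contained in \cite{She,MZ}. We include a short proof.

\begin{lemma}[Subdiffusivity]\label{lem:sub}
We have $\Delta_n=o(\sqrt n)$.
\end{lemma}

\begin{proof}
Let $b_n=\|\max_{0\le j\le n}|D_j|\|_\psi$. Since $V_m\le Cm$, Lemmas~\ref{lem:dec} and~\ref{lem:concat} give $b_{Lm}\le C_0\log(2L)b_m+CL\sqrt m$. Fixing $L$ with $C_0\log(2L)\le\sqrt L/2$ and iterating, we get $b_n\le C\sqrt n$.

We claim that $D_{-n}/\sqrt n\to0$ in probability. If $a_\infty=0$, this follows from Lemma~\ref{lem:rec}. Suppose that $a_\infty>0$. The vector $Z_{-J}$ is integrable, with $\Eb S_{-J}=-a_\infty$ and, by symmetry, $\Eb D_{-J}=0$. The strong law gives $S_{-\rho_i}\sim-a_\infty i$ and $D_{-\rho_i}=o(i)$. By \eqref{eq:nested}, $D_{-\tau_\ell}=o(\ell)$ almost surely.

Take $\ell=\lceil x\sqrt n\rceil$. On the event $\{\max_{0\le j\le n}|S_{-j}|<\ell\}$, which has probability at least $1-x^{-2}$, the time $\tau_\ell-n$ is one of the times $\tau_1,\dots,\tau_{2\ell}$ of the word seen from time $-n$. Hence, for $\delta>0$,
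\[
\Pb(|D_{-n}|>2\delta\sqrt n)\le x^{-2}+2\,\Pb\Big(\max_{l\le2\ell}|D_{-\tau_l}|>\delta\sqrt n\Big).
\]
Letting $n\to\infty$ and then $x\to\infty$ proves the claim.

As $b_n\le C\sqrt n$, the claim yields $V_n=o(n)$. Cutting $[-Lm,0]$ into $L$ equal intervals gives
\[
\Delta_{Lm}\le\sum_{i\le L}\sqrt{V_{im}}+C\log(2L)\sqrt m .
\]
Thus $\limsup\Delta_n/\sqrt n\le C\log(2L)/\sqrt L$ for every $L$.
\end{proof}

\subsection{The length of a cycle}

For $\theta\in(0,1]$ write $s=1/\cosh\theta$, and define
\[
\Psi(\theta)=\Eb[1-s^J],\qquad A(\theta)=\Eb[(1-R)s^J],\qquad Q(\theta)=\Eb[|D_{-J}|^2s^J].
\]

\begin{lemma}[Discrepancy over one cycle]\label{lem:Q}
We have $Q(\theta)\le C\,\Psi(\theta)\,\Delta_n^2$, where $n=\lceil\theta^{-2}\rceil$.
\end{lemma}

\begin{proof}
Let $N$ be independent of the word, with $\Pb(N\ge j)=s^j$, and let $\rho$ be the largest $\rho_i\le N$. Given the lengths of all cycles, the increments of $D$ over the cycles are independent, and they are centred by symmetry. Therefore
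\[
\Eb|D_{-\rho}|^2=\sum_{i\ge1}\Eb\big[|D_{-\rho_i}-D_{-\rho_{i-1}}|^2s^{\rho_i}\big]=Q(\theta)\sum_{i\ge0}(\Eb s^J)^i=\frac{Q(\theta)}{\Psi(\theta)}.
\]
By subadditivity, the left-hand side is at most $\Eb[\Delta_N^2]\le\Delta_n^2\,\Eb[\lceil N/n\rceil^2]\le C\Delta_n^2$.
\end{proof}

\begin{Prop}[Slow variation]\label{prop:sv}
The sequence $a_n$ is slowly varying, and
\begin{equation}\label{eq:tn}
t_n\sim a_n\sqrt{\frac2{\pi n}},\qquad \nu_n\le Ca_n\sqrt n,\qquad \Eb[(R+1)^2;\,J\le n]\le C\,\frac{a_n\Delta_n^2}{\sqrt n}.
\end{equation}
\end{Prop}

\begin{proof}
By Lemmas~\ref{lem:sub} and~\ref{lem:Q}, $\theta^2Q=o(\Psi)$ as $\theta\to0$. The martingale $s^n\e^{-\theta S_{-n}}$ is bounded up to time $J$, so $\Eb[s^J\e^{\theta(1-R)}]=1$. Using \eqref{eq:R} and the bound $|\e^x-1-x|\le x^2$ for $x\le1$, we obtain
\[
\Psi=\Eb\big[s^J(\e^{\theta(1-R)}-1)\big]=\theta A+O(\theta^2Q).
\]
Consequently $\Psi\sim\theta A$. In particular $A>0$ for small $\theta$, and $\sqrt{\Psi Q}=o(A)$.

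Since $x^2\e^{-x}\le C(1-\e^{-x})$ for $x\ge0$, we have $\Eb[J^2s^J]\le C\theta^{-4}\Psi$. By Cauchy--Schwarz,
\[
|\theta A'(\theta)|=\theta\tanh\theta\,\big|\Eb[J(1-R)s^J]\big|\le C\sqrt{\Psi Q}=o(A).
\]
So $A$ is slowly varying at $0$. As $1-s\sim\theta^2/2$,
\[
\sum_{n\ge0}t_ns^n=\frac{\Psi(\theta)}{1-s}\sim\frac{\sqrt2\,A(\theta)}{\sqrt{1-s}} .
\]
The sequence $t_n$ is monotone, so Karamata's Tauberian theorem \cite[Corollary~1.7.3]{BGT} gives $t_n\sim A(n^{-1/2})\sqrt{2/(\pi n)}$.

Now take $\theta=n^{-1/2}$. Then $s^n$ stays bounded away from $0$ and $1$, so $|s^J-1_{J\le n}|\le C\sqrt{s^J(1-s^J)}$. By \eqref{eq:aR} we have $a_n-t_n=\Eb[1-R;\,J\le n]$, and Cauchy--Schwarz gives
\[
|A(\theta)-a_n+t_n|\le C\sqrt{\Psi Q}=o(A(\theta)).
\]
Hence $a_n\sim A(n^{-1/2})$. This proves the slow variation and the first two estimates in \eqref{eq:tn}. The third follows from $\Eb[(R+1)^2;\,J\le n]\le CQ(n^{-1/2})$ and Lemma~\ref{lem:Q}.
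\end{proof}

\begin{Cor}[The sequence $a_n$ is the diffusivity]\label{cor:diff}
For $n\ge1$,
\begin{equation}\label{eq:err}
|V_{n+1}-V_n-(k-1)a_n|\le Ct_n+C\sqrt{t_n}\sum_{2^i\le n}\Delta_{2^i}\sqrt{t_{2^i}} .
\end{equation}
Furthermore $V_n\sim(k-1)na_n$, $a_n\to0$ and $\Eb R=1$.
\end{Cor}

\begin{proof}
Bound $|D_{-n}|$ by $|D_{-1}|+\sum_{2^i\le n}\max_{0\le j\le2^i}|D_{-2^i-j}-D_{-2^i}|$. The $i$th maximum is independent of the event $\{J>2^i\}$, which contains $\{J>n\}$. By Cauchy--Schwarz, its expectation on $\{J>n\}$ is at most $\Delta_{2^i}\sqrt{t_{2^i}t_n}$. So \eqref{eq:err} follows from \eqref{eq:rec}.

The sequence $\sqrt{jt_j}$ is regularly varying with index $1/4$, and $\Delta_j=o(\sqrt j)$. The sum in \eqref{eq:err} is therefore $o(\sqrt{nt_n})$, and the right-hand side is $o(a_n)$. Summing over $n$ gives $V_n\sim(k-1)na_n$. Finally $V_n\le\Delta_n^2=o(n)$, so $a_\infty=0$.
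\end{proof}

\section{A contraction principle for nearly Brownian paths}\label{sec:contr}

This section is independent of the inventory model. We fix $d\ge1$, and constants depend only on $d$ unless a subscript indicates otherwise.

\subsection{Statement}

A \textbf{block} of length $m\ge1$ is a random pair $\bY=(\omega,Y)$, where $\omega$ takes finitely many values and $(Y_j)_{0\le j\le m}$ is a path in $\R^d$ with
\[
Y_0=0,\qquad\Eb[Y_m\mid\omega]=0,\qquad\Cov(Y_m)=\mathrm{Id}.
\]
A \textbf{coupling} of the block is a coupling with a standard Brownian motion $B$ in $\R^d$ that is independent of $\omega$. Its \textbf{path error} is $\|\max_j|Y_j-B_{j/m}|\|_\psi$ and its \textbf{endpoint error} is $\|Y_m-B_1\|_2$. The \textbf{defect} $\dft(\bY)$ is the infimum of the path errors. Given independent copies $(\omega^i,Y^i)_{i\le K}$ of $\bY$, let $\cT_K\bY$ be the block formed by $(\omega^1,\dots,\omega^K)$ and the concatenation of the $Y^i$ divided by $\sqrt K$.

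\begin{Thm}[Contraction]\label{thm:contr}
There is an integer $K\ge2$, depending only on $d$, such that every block satisfies $\dft(\cT_K\bY)\le\frac12\dft(\bY)$.
\end{Thm}

Concatenating independent couplings leaves the endpoint error unchanged, so the Brownian motion has to be modified. The difficult case is that of a small defect, because $K$ must not depend on it.

\subsection{Moving a Gaussian measure}

Let $\gamma$ be the standard Gaussian measure on $\R^N$. The next lemma combines two classical theorems.

\begin{lemma}[Bounded densities give bounded displacements]\label{lem:move}
There are universal constants $c,C>0$ with the following property. Let $\mu$ and $\mu'$ be probability measures with densities $f$ and $f'$ with respect to $\gamma$, where $f'\ge1/2$ and $|f-f'|\le\delta\le c$. Then $\mu$ and $\mu'$ have a coupling $(U,U')$ with $|U-U'|\le C\delta$ almost surely.
\end{lemma}

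\begin{proof}
By Strassen's theorem \cite[Theorem~11]{Str}, a coupling within distance $u$ exists provided $\mu(E)\le\mu'(E^u)$ for all closed sets $E$, where $E^u$ is the closed $u$-neighbourhood of $E$. Write $\gamma(E)=\Phi(x)$, with $\Phi$ the Gaussian distribution function. Considering both $E$ and its complement, we have $\mu(E)-\mu'(E)\le\delta\Phi(-|x|)$.

The Gaussian isoperimetric inequality \cite[Theorem~1.2]{LT} states that $\gamma(E^u)\ge\Phi(x+u)$. For $u\le1$ we have $\Phi(x+u)-\Phi(x)\ge c_1u\,\Phi(-|x|)$, with $c_1$ universal. For $x\le0$ this holds because $\Phi'\ge c_1\Phi(x)$ on $[x,x+1]$, and for $x>0$ it follows from concavity in $u$ and $\Phi(-x-1)\le\e^{-1/2}\Phi(-x)$. Hence $\mu'(E^u)-\mu'(E)\ge\frac12c_1u\,\Phi(-|x|)$, and we may take $u=2\delta/c_1$.
\end{proof}

\subsection{Reducing the endpoint error}

\begin{lemma}[Small defects]\label{lem:small}
For every $\delta>0$ there are $M_0$, $A_0$ and $\eps_0>0$, depending only on $d$ and $\delta$, with the following property. If $\dft(\bY)<\eps\le\eps_0$, then $\cT_{M_0}\bY$ has a coupling with endpoint error at most $\delta\eps$ and path error at most $A_0\eps$.
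\end{lemma}

\begin{proof}
We collect the endpoint errors of many copies of the block, and add their sum to the Brownian increment of a smaller group of copies. This spoils the Gaussian law. We then restore it by small displacements, which are conditionally independent and largely cancel.

Let $b$ be a large integer, to be chosen at the end, and set
\[
M=b^6,\qquad M'=b^4,\qquad M_0=M+M',\qquad \eta=\eps/\sqrt{M'}.
\]
Throughout, $\eps\le1$ is assumed small enough in terms of $b$.

\paragraph{Step 1: Preparing one block.}
Take a coupling with path error at most $\eps$, and write $\Eb[Y_mB_1^{\mathsf T}]=\mathrm{Id}+\eps\Lambda$, so that $|\Lambda|\le C$. Since $Y_m$ and $B_1$ both have identity covariance, $\Lambda+\Lambda^{\mathsf T}=O(\eps)$. The orthogonal matrix $P=\exp(\eps(\Lambda-\Lambda^{\mathsf T})/2)$ thus equals $\mathrm{Id}+\eps\Lambda+O(\eps^2)$. Replace $B$ by $PB$. The path error is now at most $C\eps$, and $y=(Y_m-B_1)/\eps$ satisfies
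\[
\|y\|_\psi\le C,\qquad\Eb[y\mid\omega]=0,\qquad|\Eb[yB_1^{\mathsf T}]|\le C\eps .
\]
Put $f=y1_{|y|\le b}-\Eb[y1_{|y|\le b}\mid\omega]$. Then
\begin{equation}\label{eq:f}
|f|\le2b,\qquad\Eb[f\mid\omega]=0,\qquad\|y-f\|_2\le C\e^{-cb},\qquad|\Eb[B_1f^{\mathsf T}]|\le C(\eps+\e^{-cb}).
\end{equation}

We realise $Y$, and hence $y$ and $f$, as measurable functions of $(\omega,g)$, where $g$ is a standard Gaussian vector in $\R^{md+1}$ independent of $\omega$. The first $md$ coordinates of $g$ are the normalised increments of $B$, and the last one supplies any extra randomness. Thus $B_{j/m}=\beta_j(g)$ for linear maps $\beta_j$ of operator norm at most $1$.

\paragraph{Step 2: Absorbing the error.}
Take $M_0$ independent copies $(\omega^i,g^i)$, with associated variables $Y^i,y^i,f^i$. Write $\bo=(\omega^i)$ and $\bg=(g^i)$. Let $\Sigma(\bg)$ be the concatenation of the paths $\beta(g^i)$, and $\Sigma_{\mathrm{end}}(\bg)$ its endpoint. The map $\Sigma$ is linear and $\Sigma(\bg)^*\le\sqrt{M_0}\,|\bg|$. Set
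\[
F=\sum_{i\le M}f^i,\qquad\Gamma=\frac1{\sqrt{M'}}\sum_{i>M}\beta_m(g^i).
\]
The components of $\Gamma$ are $d$ orthonormal linear coordinates of $(g^i)_{i>M}$. Completing them to an orthonormal system, we write $\bg=(g^1,\dots,g^M,\Gamma,g^\perp)$.

Fix a smooth compactly supported function $h:\R^d\to[0,1]$ with $h=1$ on $\{|x|\le b\}$ and $|\nabla h|\le1$. Let $\bg_1$ be obtained from $\bg$ by replacing $\Gamma$ with $\Gamma+\eta h(\Gamma)F$. Then
\begin{equation}\label{eq:g1}
|\bg_1-\bg|\le C_b\eps,\qquad\Sigma_{\mathrm{end}}(\bg_1)=\Sigma_{\mathrm{end}}(\bg)+\eps h(\Gamma)F .
\end{equation}
The vector $F$ is bounded by $C_b$ and does not depend on $\Gamma$. So $x\mapsto x+\eta h(x)F$ is a diffeomorphism, equal to the identity outside a fixed compact set, with Jacobian $1+\eta\nabla h(x)\cdot F$. By the change of variables formula, the law of $\bg_1$ given $\bo$ has density
\begin{equation}\label{eq:dens1}
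1+\eta\,\chi(\Gamma)\cdot\sum_{i\le M}f(\omega^i,g^i)+O_b(\eps^2)
\end{equation}
with respect to $\gamma$, with a uniform error, where $\chi(x)=xh(x)-\nabla h(x)$. We modify $\chi$ by at most $\eps$ so that it takes finitely many values. This preserves \eqref{eq:dens1} and avoids questions of measurability below. We have $|\chi(x)|\le\min(|x|+2,C_b)$.

\paragraph{Step 3: Restoring the Gaussian law.}
By \eqref{eq:f}, for each $\bo$ the function
\begin{equation}\label{eq:dens2}
\prod_{i\le M}\big(1+\eta\,\chi(\Gamma)\cdot f(\omega^i,g^i)\big)
\end{equation}
is a probability density with respect to $\gamma$. It is at least $1/2$, and it differs from \eqref{eq:dens1} by $O_b(\eps^2)$. Lemma~\ref{lem:move} provides a vector $\bg_2=(g_2^1,\dots,g_2^M,\Gamma_2,g_2^\perp)$ which has density \eqref{eq:dens2} given $\bo$ and satisfies
\begin{equation}\label{eq:g2}
|\bg_2-\bg_1|\le C_b\eps^2 .
\end{equation}
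The pair $(\Gamma_2,g_2^\perp)$ is standard Gaussian and independent of $\bo$. Given this pair and $\bo$, the $g_2^i$ are independent, with densities $1+\eta\chi(\Gamma_2)\cdot f(\omega^i,\cdot)$.

Apply Lemma~\ref{lem:move} to each $g_2^i$, independently, using a coupling with $\gamma$ that depends only on $\omega^i$ and $\chi(\Gamma_2)$. We obtain vectors $g_3^i$ which are independent and standard Gaussian given $(\bo,\Gamma_2,g_2^\perp)$, and such that
\begin{equation}\label{eq:g3}
|g_3^i-g_2^i|\le C\eta\,b\,|\chi(\Gamma_2)|.
\end{equation}
The vector $\bg_3=(g_3^1,\dots,g_3^M,\Gamma_2,g_2^\perp)$ is standard Gaussian and independent of $\bo$. After interpolation by independent Brownian bridges, $\Sigma(\bg_3)/\sqrt{M_0}$ therefore defines a coupling of $\cT_{M_0}\bY$. By Step~1 and \eqref{eq:g1}, \eqref{eq:g2}, \eqref{eq:g3}, its path error is at most $C_b\eps$.

\paragraph{Step 4: The new endpoint error.}
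By \eqref{eq:g1},
\begin{multline*}
\sum_{i\le M_0}Y^i_m-\Sigma_{\mathrm{end}}(\bg_3)=\eps\sum_{i>M}y^i+\eps\sum_{i\le M}(y^i-f^i)+\eps(1-h(\Gamma))F\\
+\Sigma_{\mathrm{end}}(\bg_1-\bg_2)+\sum_{i\le M}\beta_m(g_2^i-g_3^i).
\end{multline*}
We bound the five terms in $L^2$. The first is at most $C\eps b^2$. The second and third are at most $C\eps b^3\e^{-cb}$, by \eqref{eq:f} and the independence of $\Gamma$ and $F$. The fourth is at most $C_b\eps^2$.

For the fifth, condition on $\Gamma_2$ alone. Since $\Gamma_2$ is independent of $\bo$, the summands are then i.i.d. They are bounded as in \eqref{eq:g3}, and their mean is $\eta\,\Eb[B_1f^{\mathsf T}]\chi(\Gamma_2)$. As $\|\chi(\Gamma_2)\|_2\le C$, the fifth term is at most
\[
C\eta\big(b\sqrt M+M(\eps+\e^{-cb})\big)\le C\eps b^2+C_b\eps^2 .
\]
Dividing by $\sqrt{M_0}\ge b^3$, we find that the endpoint error is at most $(C/b+C_b\eps)\eps$. It remains to choose $b$ large, and then $\eps_0$ small.
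\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contr}]
Let $\delta=1/(4C_0)$, with $C_0$ as in Lemma~\ref{lem:concat}, and let $\eps>\dft(\bY)$. Suppose that $\cT_M\bY$ has a coupling with endpoint error at most $\delta\eps$ and path error at most $A\eps$. Lemma~\ref{lem:concat}, applied to the difference of the two coupled paths, gives
\[
\dft(\cT_{ML}\bY)\le\Big(\frac14+\frac{C_0A\log(2L)}{\sqrt L}\Big)\eps .
\]
So it suffices to show that the supposition always holds for one of three pairs $(M,A)$ depending only on $d$. We can then take for $K$ a large common multiple of the three values of $M$, and let $\eps$ decrease to $\dft(\bY)$.

If $\eps\le\eps_0$, we use Lemma~\ref{lem:small}. If $\eps\ge2\sqrt d/\delta$, we take $M=A=1$, since endpoint errors never exceed $2\sqrt d$.

In the remaining range, $\|Y^*\|_\psi\le C$. Let $W$ be the quadratic Wasserstein distance between the law of $M^{-1/2}\sum_{i\le M}Y^i_m$ given $(\omega^i)$ and the standard Gaussian law. We claim that $\Eb W^2\to0$ as $M\to\infty$, uniformly over such blocks. Indeed, along any sequence of them, the conditional covariance $M^{-1}\sum_i\Cov(Y^i_m\mid\omega^i)$ tends to $\mathrm{Id}$ in $L^2$, and $M^{-2}\sum_i\Eb[|Y^i_m|^4\mid\omega^i]$ tends to $0$ in $L^1$. Lyapunov's central limit theorem gives $W\to0$ in probability. Moreover $W^2$ is at most $2d$ plus twice the trace of the conditional covariance, so it is uniformly integrable. This proves the claim.

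For some fixed $M$ we can therefore couple the endpoint of $\cT_M\bY$, within $\delta\eps_0$ in $L^2$, with a standard Gaussian vector independent of $(\omega^i)$. Complete this vector by an independent Brownian bridge. The path error is at most $C\sqrt M$, so $A=C\sqrt M/\eps_0$ works.
\end{proof}

\section{Strong approximation of the discrepancy}\label{sec:strong}

\subsection{Coupling at a single scale}

\begin{Prop}[Coupling at scale $n$]\label{prop:one}
For every $n\ge1$ there is a coupling with a standard Brownian motion $B$ in $\Hy$, independent of $(S_j)_{0\le j\le n}$, such that
\begin{equation}\label{eq:one}
\Big\|\max_{0\le j\le n}|D_j-\sqrt{a_n}\,B_j|\Big\|_\psi\le Ca_n\sqrt n .
\end{equation}
In addition,
\begin{equation}\label{eq:second}
V_n=(k-1)na_n\big(1+O(\sqrt{a_n})\big),\qquad\Eb[(R+1)^2;\,J\le n]\le Ca_n^2\sqrt n .
\end{equation}
\end{Prop}

\begin{proof}
Let $v_n^2=V_n/(k-1)$, so that $v_n^2\sim na_n$. By \eqref{eq:sym}, the pair $\bY_n=((S_j)_{0\le j\le n},(D_j/v_n)_{0\le j\le n})$ is a block in $\Hy\cong\R^{k-1}$. Let $\eps_n<\infty$ be its defect.

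Take $K$ from Theorem~\ref{thm:contr}, and let $m=\lfloor n/K\rfloor\ge1$. Apply Lemma~\ref{lem:dec} to the intervals $((i-1)m,im]$, $1\le i\le K$. Let $\widehat D$ be the concatenation of the resulting paths, kept constant on $[Km,n]$. Then
\[
\Big\|\max_{0\le j\le n}|D_j-\widehat D_j|\Big\|_\psi\le C\nu_m,\qquad\text{and hence}\qquad|v_n-\sqrt K\,v_m|\le C\nu_m .
\]
On $[0,Km]$, the pair $(S,\widehat D/(\sqrt Kv_m))$ is the block $\cT_K\bY_m$, whose defect is at most $\eps_m/2$. In any coupling of this block we may take $B$ conditionally independent of everything else given the block. Then $B$ is independent of $(S_j)_{0\le j\le n}$. Passing from $Km$ to $n$ Gaussian steps by Brownian scaling costs $O(n^{-1/2})$. We conclude that
\[
\eps_n\le\frac{\sqrt K\,v_m}{2v_n}\,\eps_m+\frac{C\nu_m}{v_n}+\frac C{\sqrt n}.
\]
By Proposition~\ref{prop:sv}, $\sqrt Kv_m/v_n\to1$, $a_m/a_n\to1$, and the last two terms are $O(\sqrt{a_n})$. So $\eps_n/\sqrt{a_n}\le\frac34\eps_m/\sqrt{a_m}+C$ for large $n$. By induction,
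\begin{equation}\label{eq:epsn}
\eps_n\le C\sqrt{a_n}.
\end{equation}

In particular $\Delta_n\le C\sqrt{na_n}$. Inserted in \eqref{eq:tn}, this gives the second bound in \eqref{eq:second}. Inserted in \eqref{eq:err}, it gives $V_{n+1}-V_n=(k-1)a_n+O(a_n^{3/2})$. By \eqref{eq:aR} and Cauchy--Schwarz,
\[
\sum_{j=0}^{n-1}(a_j-a_n)=\Eb[RJ;\,J\le n]\le\big(Ca_n^2\sqrt n\cdot n\nu_n\big)^{1/2}\le Cna_n^{3/2}.
\]
Summing the increments of $V$ now proves the first estimate in \eqref{eq:second}. Thus $v_n/\sqrt n=\sqrt{a_n}+O(a_n)$, and \eqref{eq:one} follows from \eqref{eq:epsn}.
\end{proof}

\subsection{The diffusivity across scales}

We use the Dynkin--Lamperti theorem \cite[Theorem~8.6.3]{BGT} in the following form. Consider a renewal process whose step has a regularly varying tail of index $-1/2$. Then the endpoints of the renewal interval containing $n$, divided by $n$, converge jointly in law. The limit does not depend on the step distribution, and it has a positive density on $(0,1)\times(1,\infty)$.

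\begin{Prop}[Flow of the diffusivity]\label{prop:flow}
For each integer $K\ge2$, as $n\to\infty$,
\begin{equation}\label{eq:flow}
a_n-a_{Kn}\sim\frac{\mu_k\log K}{\sqrt{2\pi}}\,a_n^{3/2}.
\end{equation}
Consequently $a_n\sim8\pi/(\mu_k^2\log^2n)$.
\end{Prop}

\begin{proof}
Let $\rho^-\le n<\rho^+$ be the two consecutive terms of $(\rho_i)$ surrounding $n$, and define $\tau^\pm$ in the same way from $(\tau_\ell)$. By \eqref{eq:nested}, $\tau^-\le\rho^-$ and $\rho^+\le\tau^+$. The Dynkin--Lamperti theorem applies to both renewal processes, so $\rho^\pm/n$ and $\tau^\pm/n$ have the same limit laws. Two ordered sequences of random variables with the same limit law have a difference tending to $0$ in probability. Hence $(\rho^\pm-\tau^\pm)/n\to0$ in probability.

For a large integer $x$, apply Proposition~\ref{prop:one} to the interval $[-xn,0]$, read backwards. On the event $\{\tau^+\le xn\}$, the times $\tau^\pm$ are determined by the burger count on this interval, which is independent of the Brownian motion. We have $a_{xn}\sim a_n$, and the coupling error is $o(\sqrt{na_n})$. Using the continuity of Brownian motion, and letting $n\to\infty$ and then $x\to\infty$, we see that
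\[
\Big(\frac{\rho^+-\rho^-}n,\ \frac{D_{-\rho^+}-D_{-\rho^-}}{\sqrt{a_n(\rho^+-\rho^-)}}\Big)
\]
converges in law to a pair of independent variables. The second is a standard Gaussian vector $G$ in $\Hy$.

A cycle which starts by time $n$ and has length greater than $n$ must be $[\rho^-,\rho^+]$. So for any set $E$,
\[
\Pb\big((\rho^+-\rho^-,D_{-\rho^+}-D_{-\rho^-})\in E,\ \rho^+-\rho^->n\big)=\Pb\big((J,D_{-J})\in E,\ J>n\big)\sum_{i\ge0}\Pb(\rho_i\le n).
\]
The probability of $\{\rho^+-\rho^->n\}$ has a positive limit. It follows that, conditionally on $J>n$,
\[
\Big(\frac Jn,\frac{D_{-J}}{\sqrt{a_nJ}}\Big)\overset{\mathrm d}{\longrightarrow}(\zeta,G),
\]
with $\zeta$ and $G$ independent. By \eqref{eq:tn}, $\Pb(\zeta>u)=u^{-1/2}$ for $u\ge1$.

By \eqref{eq:R}, the variable $R1_{J\le Kn}/\sqrt{na_n}$ then converges, under the same conditioning, to $\sqrt\zeta\,1_{\zeta\le K}\max_i(-G^i)$. Its conditional second moment is bounded, by \eqref{eq:second} and \eqref{eq:tn}, so its mean converges too. The vector $G$ is obtained from $k$ independent standard Gaussian variables by subtracting their average. Hence $\Eb\max_i(-G^i)=\mu_k$. Also $\Eb[\sqrt\zeta;\,\zeta\le K]=\frac12\log K$. Therefore
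\[
a_n-a_{Kn}=\Eb[R;\,n<J\le Kn]\sim t_n\sqrt{na_n}\;\frac{\mu_k\log K}2,
\]
which is \eqref{eq:flow}, by \eqref{eq:tn}.

With $K=2$ we get $a_{2n}^{-1/2}-a_n^{-1/2}\to\mu_k\log2/\sqrt{8\pi}$. Summing along the powers of $2$ and using monotonicity gives $a_n^{-1/2}\sim\mu_k\log n/\sqrt{8\pi}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:k}}

The estimates \eqref{eq:an} follow from Propositions~\ref{prop:one} and~\ref{prop:flow}. Note that $a_n\sqrt n$ is of order $\sqrt n/\log^2n$.

\paragraph{Upper bound.}
Partition $\Z$ into the intervals $(-1,0]$, $(0,1]$, and $(2^l,2^{l+1}]$, $(-2^{l+1},-2^l]$ for $l\ge0$. Lemma~\ref{lem:dec} provides independent pairs $(S^I,D^I)$. Couple each of them, independently, with a Brownian motion $B^I$ as in Proposition~\ref{prop:one}. Let $B$ be the two-sided Brownian motion with $B_0=0$ whose increments on $I$ are those of $B^I$. The pairs $(S^I,B^I)$ are independent and each has independent components, so $B$ is independent of $S$.

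On an interval of length $m$, the increments of $D$ and of $\sqrt{a_m}\,B$ differ uniformly by a variable of $\psi$-norm at most $Ca_m\sqrt m$. By \eqref{eq:flow}, $\sqrt{a_j}-\sqrt{a_{2j}}\le Ca_j$ for all $j\ge1$. So for $m\le n$,
\[
0\le\sqrt{a_m}-\sqrt{a_n}\le Ca_m\big(1+\log(n/m)\big).
\]
Summing over the intervals that meet $(-n,n]$, and using slow variation, we obtain
\[
\Big\|\max_{|j|\le n}|D_j-\sqrt{a_n}\,B_j|\Big\|_\psi\le C\sum_{2^l\le n}2^{l/2}a_{2^l}\big(1+\log(n/2^l)\big)\le Ca_n\sqrt n .
\]
This proves part (i). Together with Donsker's theorem for $S$, it gives the convergence in distribution.

\paragraph{Lower bound.}
Let $\kappa=\Eb|B_1|$. By \eqref{eq:one} there is $C_1$ such that $|\Eb|D_j|-\kappa\sqrt{ja_j}|\le C_1a_j\sqrt j$ for all $j\ge1$. Take any $v\in\R$ and any coupling, and let $\mathcal E=\Eb\max_{0\le j\le n}|D_j-vB_j|$. For $1\le j\le n$ we have $|\Eb|D_j|-\kappa|v|\sqrt j|\le\mathcal E$, and hence
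\[
\kappa\,\big|\sqrt{a_j}-|v|\big|\le C_1a_j+\mathcal E/\sqrt j .
\]
Using this at $j=n$ and at $j=m=\lfloor n/K\rfloor$ gives
\[
\kappa\big(\sqrt{a_m}-\sqrt{a_{Km}}\big)\le\kappa\big(\sqrt{a_m}-\sqrt{a_n}\big)\le2C_1a_m+2\mathcal E/\sqrt m .
\]
By \eqref{eq:flow}, the left-hand side is asymptotic to $\kappa\mu_ka_m\log K/\sqrt{8\pi}$. Fix $K$ so large that it exceeds $(2C_1+2)a_m$ for all large $m$. Then $\mathcal E\ge a_m\sqrt m\ge c\,a_n\sqrt n$ for all large $n$, which is part (ii).\qed

\section{Exact normalisation for two products}\label{sec:two}

From now on $k=2$ and $p=1/2$.

\subsection{The hitting time of the reduced walk}

We use the \textbf{reduced walk} of \cite{BLR}, in continuous time. Read the word backwards from time $0$. A step consists in reading one letter and, if this letter is an $\rF$, all further letters up to and including its match. The steps are i.i.d. By the description of $Z_{-J}$ in Section~\ref{sec:prelim}, each of them changes one uniformly chosen coordinate of $Z$ by an independent amount $\xi$. This amount equals $-1$, $1$ or a copy of $R$, with probabilities $\frac12$, $\frac14$ and $\frac14$. Since $\Eb R=1$, it is centred.

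Perform the steps at the times of a Poisson process of rate $2$. The two coordinates become independent compound Poisson processes of rate $1$, with jumps distributed as $\xi$. Let $T_1,T_2$ be their hitting times of $-1$. These are finite and distinct almost surely. For $\re z\ge0$ set $r(z)=\Eb\,\e^{-zT_1}$, and for $z\ne0$ set
\[
f(z)=\frac{1-r(z)}z .
\]

The law of the discrete hitting time was determined in \cite[Theorem~1.4 and Proposition~4.2]{DHPW} through the gasket decomposition, and the next proposition is a form of that exact solution. We give a direct proof. It rests on a quadratic relation of the kind classically used for the $O(n)$ model \cite{EK}.

\begin{Prop}[Laplace transform of the hitting time]\label{prop:exact}
For $0<z\le\pi/2$,
\[
f(z)=\frac12+\frac2{\pi^2}\arccosh^2\Big(\frac\pi{2z}\Big).
\]
\end{Prop}

\begin{proof}
The only negative jump is $-1$, so the time needed to descend $j$ levels has Laplace transform $r^j$. Conditioning on the first jump gives $(1+z)r=\Eb[r^{\xi+1}]$, that is,
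\begin{equation}\label{eq:first}
\Eb[r^{R+1}]=4(1+z)r-2-r^2 .
\end{equation}
Every burger read during a step started by an $\rF$ has been consumed by the time of that $\rF$. So the letter $X(1-J)$ forms a step by itself. Since $J$ is the exit time of $(Z_{-n})$ from the quadrant, this step occurs at time $T_1\wedge T_2$, and at that time the other coordinate equals $R$. By the strong Markov property,
\[
\Eb[r^{R+1}]=\Eb\,\e^{-z|T_1-T_2|}.
\]
For $z=iy$ with $y$ real, the real part of the right-hand side is $\Eb\cos(y(T_1-T_2))=|r|^2$. Taking real parts in \eqref{eq:first}, we get $(1-\re r)^2=-2y\im r$. Equivalently,
\begin{equation}\label{eq:parabola}
(\im f(iy))^2=2\re f(iy),\qquad y\ne0 .
\end{equation}

Let $g(w)=f(1/w)=w(1-r(1/w))$. This function is holomorphic in the right half-plane and continuous on its closure, with $g(0)=0$. It satisfies $g(w)\sim w$ as $w\downarrow0$, and $g(w)=o(|w|)$ as $w\to\infty$. For $\lambda\in\R$, the harmonic function $\lambda^2/2+\lambda\im g+\re g$ is non-negative on the imaginary axis, by \eqref{eq:parabola}. It is $o(|w|)$ at infinity, so it is non-negative throughout the half-plane by the Phragm\'en--Lindel\"of principle. Optimising over $\lambda$, we see that $g$ takes values in
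\[
\mathcal P=\{u:(\im u)^2\le2\re u\},
\]
and it maps the imaginary axis into the parabola $\partial\mathcal P$.

Consider the entire function $H(u)=\cos(\frac\pi2\sqrt{1-2u})$. If $1-2u=(\alpha+i\beta)^2$, then
\[
2\re u-(\im u)^2=(1-\alpha^2)(1+\beta^2),\qquad\re H(u)=\cos(\pi\alpha/2)\cosh(\pi\beta/2).
\]
So $\re H$ is non-negative on $\mathcal P$ and vanishes on $\partial\mathcal P$. Thus $\re H(g(w))$ is a non-negative harmonic function on the half-plane which vanishes continuously on its boundary. Such a function is a multiple of $\re w$. As $H(0)=0$ and $H'(0)=\pi/2$, we conclude that $H(g(w))=\pi w/2$.

For $0<z\le\pi/2$ we have $f(z)>0$ and $H(f(z))=\pi/(2z)\ge1$. This forces $f(z)\ge1/2$ and $\cosh(\frac\pi2\sqrt{2f(z)-1})=\pi/(2z)$, which is the stated formula.
\end{proof}

\begin{Prop}[Second-order term]\label{prop:loglog}
We have $a_n=8\pi^2L_n^{-2}\,(1+O(1/\log n))$.
\end{Prop}

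\begin{proof}
Take $n$ large, $z=1/(\sqrt n\log n)$ and $\lambda=1-r(z)=zf(z)$. Since $\log(1/z)=L_n/2$, Proposition~\ref{prop:exact} gives
\[
f(z)=\frac{(L_n+O(1))^2}{2\pi^2}.
\]
In particular $\lambda$ is of order $\log n/\sqrt n$, which is the order of $(na_n)^{-1/2}$.

For integers $j\ge1$ put $\phi(j)=\lambda^{-1}((1-\lambda)^j-1+\lambda j)$. By \eqref{eq:first} and $\Eb R=1$,
\[
\Eb\,\phi(R+1)=\frac{4(1-\lambda)}{f(z)}-\lambda=\frac{8\pi^2}{L_n^2}\Big(1+O\Big(\frac1{\log n}\Big)\Big).
\]
On the other hand, $0\le\phi(j)\le\lambda j^2$ and $|\phi(j)-j|\le1/\lambda$, while $a_n=\Eb[R;\,J>n]$ by \eqref{eq:aR}. Using \eqref{eq:tn} and \eqref{eq:second}, we find
\[
|\Eb\,\phi(R+1)-a_n|\le\lambda\,\Eb[(R+1)^2;\,J\le n]+(1+1/\lambda)\,t_n\le Ca_n^{3/2}.
\]
The last bound is $O(\log^{-3}n)$, and the result follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:var}]
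We have $D=(\cD,-\cD)$, and a standard Brownian motion in $\Hy$ has the form $(B,-B)/\sqrt2$. So Theorem~\ref{thm:k} gives Theorem~\ref{thm:main} with $\sqrt{a_n/2}$ in place of $2\pi/L_n$. By Proposition~\ref{prop:loglog}, these two numbers differ by $O(\log^{-2}n)$. Since $\|\max_{|j|\le n}|B_j|\|_\psi\le C\sqrt n$, one may be replaced by the other. Finally, by \eqref{eq:an},
\[
\Var(\cD_n)=\frac{V_n}2=\frac{4\pi^2n}{L_n^2}\Big(1+O\Big(\frac1{\log n}\Big)\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
By \cite{KMT}, a simple random walk can be coupled with a Brownian motion so that their maximal distance on $[0,n]$ has mean $O(\log n)$. Construct this Brownian motion from $\cS$ and independent randomness. It is then independent of the one in Theorem~\ref{thm:main}(i). With $\kappa_n=\log n/L_n$, we obtain
\[
\mathsf W\big(Y^n,(B^1,\kappa_nB^2)\big)=O(1/\log n).
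\]
Moreover,
\[
\mathsf W\big((B^1,\kappa_nB^2),(B^1,B^2)\big)=(1-\kappa_n)\,\Eb\sup_{t\le1}|B^2_t|=\frac{2\log\log n}{L_n}\sqrt{\frac\pi2}.
\]
Here the upper bound comes from the obvious coupling. The lower bound holds because the supremum norm of the second coordinate is a $1$-Lipschitz functional. The triangle inequality gives the first claim. With the normalisation $L_n$, the same coupling gives the upper bound $C/\log n$, and Theorem~\ref{thm:main}(ii) gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:as}]
Apply Theorem~\ref{thm:main}(i) with $n=2^l$ and $x=(2/c)\log l$. The Borel--Cantelli lemma gives the almost sure bound along the powers of $2$. It extends to all $n$, because $1/L_n$ varies by $O(\log^{-2}n)$ between consecutive powers of $2$, and $\max_{|j|\le n}|B_j|=O(\sqrt{n\log\log n})$ almost surely. The error is therefore $o(\sqrt n/\log n)$, so the law of the iterated logarithm passes from $B$ to $\cD$. Finally, for almost every $\cS$, the same error bound holds almost surely under the conditional law given $\cS$, and under this law $B$ is still a Brownian motion. This proves the quenched convergence.
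\end{proof}

\begin{thebibliography}{DHPW25}

\bibitem[AHPS23]{AHPS}
J.~Aru, N.~Holden, E.~Powell and X.~Sun.
Brownian half-plane excursion and critical Liouville quantum gravity.
\emph{J. Lond. Math. Soc.}, 107(1):441--509, 2023.

\bibitem[BD25]{BD}
N.~Berestycki and W.~Da~Silva.
The self-dual point of Fortuin--Kasteleyn planar maps is critical.
arXiv:2512.05867.

\bibitem[BLR17]{BLR}
N.~Berestycki, B.~Laslier and G.~Ray.
Critical exponents on Fortuin--Kasteleyn weighted planar maps.
\emph{Comm. Math. Phys.}, 355:427--462, 2017.

\bibitem[BGT89]{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
\emph{Regular Variation}.
Cambridge University Press, 1989.

\bibitem[DHPW25]{DHPW}
W.~Da~Silva, X.~Hu, E.~Powell and M.~D. Wong.
Scaling limits of critical FK-decorated random planar maps with $q=4$.
arXiv:2511.21480.

\bibitem[DMS21]{DMS}
B.~Duplantier, J.~Miller and S.~Sheffield.
Liouville quantum gravity as a mating of trees.
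\emph{Ast\'erisque}, 427, 2021.

\bibitem[EK95]{EK}
B.~Eynard and C.~Kristjansen.
Exact solution of the $O(n)$ model on a random lattice.
\emph{Nuclear Phys. B}, 455:577--618, 1995.

\bibitem[GZ14]{GZ}
F.~G\"otze and A.~Yu. Zaitsev.
Multidimensional Hungarian construction for vectors with almost Gaussian smooth distributions.
arXiv:1402.1420.

\bibitem[GMS19]{GMS}
E.~Gwynne, C.~Mao and X.~Sun.
Scaling limits for the critical Fortuin--Kasteleyn model on a random planar map I: Cone times.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55(1), 2019.

\bibitem[KMT75]{KMT}
J.~Koml\'os, P.~Major and G.~Tusn\'ady.
An approximation of partial sums of independent RV's, and the sample DF.~I.
\emph{Z. Wahrsch. Verw. Gebiete}, 32:111--131, 1975.

\bibitem[LT91]{LT}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}.
Springer, 1991.

\bibitem[MZ16]{MZ}
C.~Mao and T.~Zhou.
Inventory accumulation with $k$ products.
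arXiv:1607.01762.

\bibitem[NS15]{NS}
R.~Neininger and H.~Sulzbach.
On a functional contraction method.
\emph{Ann. Probab.}, 43(4):1777--1822, 2015.

\bibitem[Ope26]{OAI}
OpenAI.
The critical Liouville quantum sphere and geometric limits of FK maps at $q=4$.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[She16]{She}
S.~Sheffield.
Quantum gravity and inventory accumulation.
\emph{Ann. Probab.}, 44(6):3804--3848, 2016.

\bibitem[Str65]{Str}
V.~Strassen.
The existence of probability measures with given marginals.
\emph{Ann. Math. Statist.}, 36:423--439, 1965.

\end{thebibliography}

\end{document}
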